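\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\odiag}{\mathrm{odiag}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Spp}{\mathrm{S}_{++}}
\newcommand{\Supp}{\mathbf{s}_\ast}
\newcommand{\IRR}{\mathrm{IRR}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\title[High-dimensional sign recovery with PCGLASSO]
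{High-Dimensional Sign Recovery with the Partial Correlation Graphical LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Partial Correlation Graphical LASSO (PCGLASSO) estimates a sparse precision
matrix through a scale-invariant but nonconvex penalized likelihood. Bogdan et
al.\ (2025) found an irrepresentability condition that governs its sign recovery
when the dimension $p$ is fixed and the sample size $n$ tends to infinity. We prove
finite-sample sign recovery under the same condition, with $p$ allowed to grow.
Let the data be Gaussian with a well-conditioned partial correlation matrix, and
let $\rho$ be the smallest absolute partial correlation of an edge. For forests of
arbitrary degree and for all graphs of bounded degree, the global minimizer is
unique and has the correct signs with high probability once $n\ge p$ and
$n\ge C\rho^{-2}\log p$. Both requirements are sharp. A scale-invariant cap on the
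diagonal leaves a single stationary point and extends the guarantee for forests to
$p\gg n$. For general graphs the rate $\rho^{-2}\log p$ is false: for sparse
models with $s$ nonzero entries and weak signals, the worst-case sample size is of
order $s\rho^{-2}\log p$.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a Gaussian precision matrix describe the conditional independences
among the variables. The Graphical LASSO (GLASSO) looks for them by penalizing the
entries of that matrix, so its answer depends on the units of measurement. The
Partial Correlation Graphical LASSO (PCGLASSO) of Carter, Rossell and Smith
\cite{Carter} penalizes partial correlations instead. It gains scale invariance
and loses convexity.

Bogdan, Chojecki, Hejn\'y, Ko{\l}odziejek and Wallin \cite{Bogdan} identified the
irrepresentability condition for this estimator and showed that it is mild for hub
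graphs. Their recovery theorem is a limit statement in fixed dimension. It does
not say how many observations a large network requires. This paper answers that
question.

\subsection{Problem setup}

Let $X$ be a centered random vector in $\mathbb R^p$, $p\ge2$, with precision
matrix $K^\ast$. Given $n$ independent copies, put
$S=n^{-1}\sum_{k}X^{(k)}(X^{(k)})^\top$. We always factor a matrix $K$ with
positive diagonal as $K=DRD$, where $R$ has unit diagonal and $D$ is diagonal with
entries $D_i=K_{ii}^{1/2}$. In particular, $K^\ast=D^\ast R^\ast D^\ast$. For
$\lambda\ge0$ and $\alpha<1$, PCGLASSO solves
\begin{equation}\label{eq:P}
\min_{K\in\Spp}F(K),\quad
F(K)=-\log\det K+\tr(SK)+\lambda\|R\|_{1,\mathrm{off}}+\alpha\sum_i\log K_{ii}.
\end{equation}
For $n<p$ and small $\alpha$ this problem has no solution
(Theorem~\ref{thm:threshold}). We therefore also consider, for $M\ge1$, the
\emph{capped} problem
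\begin{equation}\label{eq:PM}
\min\{F(K)\colon K\in\Spp,\ K_{ii}S_{ii}\le M\text{ for all }i\}.
\end{equation}
The product $K_{ii}S_{ii}$ estimates the variance inflation factor of the $i$th
variable, so \eqref{eq:PM} is scale-invariant too. In an alternating algorithm,
the cap only adds a box constraint to the $D$-step.

\subsection{Literature review}

The closest result is \cite[Theorem~4]{Bogdan}. There $p$ is fixed, $X$ has finite
fourth moments, $\lambda=\gamma n^{-1/2}$ and $\alpha=o(n^{-1/2})$. The limiting
probability of sign recovery is bounded below by $1-e^{-c\gamma^2}$ when the
irrepresentability value is less than one, and above by $1/2$ otherwise. The same
paper proves uniqueness when the sample correlations are $O(p^{-3/2})$, and for
sufficiently small tuning parameters when $S$ is invertible. Carter and Molinari
\cite{CM} prove that a solution exists for singular $S$ if $\alpha$ is large
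enough. Arenaza, Samengo and Risau-Gusman \cite{PCSS} study a different,
spike-and-slab penalty on partial correlations and obtain support recovery from a
suitable initial estimate. We know of no recovery guarantee for PCGLASSO in
growing dimension.

For GLASSO, the standard guarantee is due to Ravikumar et al.\ \cite{Ravi}. It was
sharpened and extended to other convex penalties by Graczyk et al.\
\cite{Graczyk}. We take from \cite{Ravi} the construction of a primal-dual witness
by Brouwer's theorem. The plan of showing that every stationary point of a
nonconvex objective equals the witness is that of Loh and Wainwright \cite{LW}.
Their penalties are separable and weakly convex in $K$, and the penalty in
\eqref{eq:P} is not separable in $K$. Explicit formulas on forests were used for
GLASSO by Fattahi and Sojoudi \cite{FS}.

\subsection{Contribution of the paper}

\textbf{Recovery in high dimensions}: Theorem~\ref{thm:main} is a finite-sample
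version of both directions of \cite[Theorem~4]{Bogdan}, valid for every graph. It
concerns the global minimizer of \eqref{eq:P} in the whole range $n\ge p$, and all
stationary points of \eqref{eq:PM} for any $n$ and $p$.

\textbf{Optimal sample size}: Corollary~\ref{cor:rates} gives the
information-theoretic rate for forests, for bounded degrees, and under the norm
bounds used for GLASSO. Theorem~\ref{thm:hub} treats the hub model of
\cite{Bogdan} on its entire parameter range.

\textbf{Matching obstructions}: Theorem~\ref{thm:threshold} shows that no tuning
removes the threshold $n=p$. Theorem~\ref{thm:book} shows that the optimal rate
does not extend to all graphs, and matches our general upper bound for weak
signals.

\subsection{Structure of the paper}

Section~\ref{sec:prop} states and discusses the results. The proofs are in
Appendix~\ref{sec:proofs}. Their two main ingredients are a global inequality that
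bounds the nonconvex part of $F$ by a log-determinant divergence
(Lemma~\ref{lem:key}), and a conditioning argument that disposes of dense
competitors when $S$ is nearly singular (Section~\ref{sec:global}).

\subsection{Notation}

We write $\Spp$ for the positive definite matrices and $\ip AB=\tr(AB)$ for
symmetric $A,B$. The spectral, Frobenius, largest-entry and largest-row-sum norms
are $\|A\|$, $\|A\|_F$, $\|A\|_\infty$ and $\opnorm A$. The diagonal and
off-diagonal parts of $A$ are $\diag(A)$ and $\odiag(A)$. Put
$r_i(R)=\sum_{j\ne i}|R_{ij}|$ and $\|R\|_{1,\mathrm{off}}=\sum_ir_i(R)$, and let
$r(R)$ be the diagonal matrix with entries $r_i(R)$. Schur complements are written
$A_{J|V}=A_{JJ}-A_{JV}A_{VV}^{-1}A_{VJ}$.

Let $\Supp=\{(i,j)\colon K^\ast_{ij}\ne0\}$, which includes the diagonal. Let
$\cE$ be the space of symmetric matrices supported on $\Supp$, let $\cP$ be the
orthogonal projection onto $\cE$, and let $\cP^\perp$ be its complement. Finally,
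\[
\Sigma=(R^\ast)^{-1},\quad N=D^\ast SD^\ast-\Sigma,\quad
\rho=\min_{(i,j)\in\Supp}|R^\ast_{ij}|,\quad s=|\Supp|,
\]
and $d$ is the largest number of nonzero entries in a row of $K^\ast$.

\section{Theoretical properties of the estimator}\label{sec:prop}

\subsection{Stationary points}

The next lemma adds the cap to the characterization in \cite[Lemma~2]{Bogdan}.

\begin{lemma}\label{lem:kkt}
Let $S$ be positive semidefinite with positive diagonal. Every local or
coordinate-wise minimizer of \eqref{eq:P} or \eqref{eq:PM} satisfies
\begin{equation}\label{eq:kkt}
K^{-1}-S=D^{-1}\bigl(\lambda\Pi-\lambda r(R)+\alpha I+\Lambda\bigr)D^{-1},
\qquad \Pi\in\partial\|R\|_{1,\mathrm{off}}.
\end{equation}
Here $\Lambda$ is diagonal and nonnegative, and $\Lambda_{ii}=0$ unless the $i$th
cap is active. If $\Lambda_{ii}=0$, then \eqref{eq:kkt} implies
$(SK)_{ii}=1-\alpha$ and $K_{ii}S_{ii}\ge1-\alpha$. Problem \eqref{eq:PM} always
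has a global minimizer, and \eqref{eq:P} has one if $S\in\Spp$.
\end{lemma}

A feasible solution of \eqref{eq:kkt} is called a \emph{stationary point}.

\subsection{Sign recovery}

\begin{defin}
For symmetric $A$, let $\cT A$ be the unique $U\in\cE$ with
$\cP(\Sigma U\Sigma)=\cP A$. Put $\Pi^\ast=\sign(\odiag(R^\ast))$ and
\[
Z^\ast=\Pi^\ast-r(R^\ast),\quad U^\ast=\cT Z^\ast,\quad
Y^\ast=\Sigma U^\ast\Sigma,\quad \IRR=\|\cP^\perp Y^\ast\|_\infty .
\]
\end{defin}

This is the value $\IRR_{\mathrm{PCG}}(K^\ast)$ of \cite{Bogdan}. Indeed, their
matrix $\tilde\Gamma$ represents the map
$U\mapsto\odiag(\Sigma U\Sigma)+\frac12\diag(\Sigma U+U\Sigma)$. Since
$\diag(\Sigma U^\ast)=\diag(Y^\ast R^\ast)=\diag(Z^\ast R^\ast)=0$, this map sends
$U^\ast$ to $\odiag(Y^\ast)$, which equals $\Pi^\ast$ on $\Supp$.

We need a largest admissible penalty $\lambda_\ast$ and a noise level $\nu$. If
the graph of $K^\ast$ is a forest, set
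\[
\lambda_\ast=\rho,\qquad \nu=|\alpha|+\|N\|_\infty .
\]
For any other graph, let $\Gamma=\Sigma\otimes\Sigma$ and
\begin{gather*}
\beta=\max\{1,\|U^\ast\|_\infty\},\quad
\chi=\opnorm{(\Gamma_{\Supp\Supp})^{-1}},\quad
\sigma=\min\{d,\opnorm\Sigma^2\},\\
\omega=\min\{s,\,d\chi\sigma^2\beta^2\},\qquad
\lambda_\ast=\min\{\rho/\beta,\,1/\omega\},\\
\nu=|\alpha|+\|N\|_\infty+\|\cT(N+\alpha I)\|_\infty
+\|\Sigma\,\cT(N+\alpha I)\,\Sigma\|_\infty .
\end{gather*}
All these quantities are scale-invariant.

Fix $\kappa\ge1$, $\delta\in(0,1)$ and $M\ge2\kappa$. In
Theorems~\ref{thm:det} and \ref{thm:main} and in Corollary~\ref{cor:rates} we
assume that
\begin{equation}\label{eq:spec}
\text{the eigenvalues of $R^\ast$ lie in $[1/\kappa,\kappa]$},
\end{equation}
and the positive constants $c,C$ depend only on $(\kappa,\delta,M)$. We begin with
a deterministic statement.

\begin{thm}\label{thm:det}
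There are $c,C$ such that the following holds if $0<\lambda\le c\lambda_\ast$ and
$\nu\le c\lambda$.
\begin{enumerate}[(i)]
\item If $\IRR\le1-\delta$, then \eqref{eq:PM} has exactly one stationary point
$\hat K$. It is a local minimizer of \eqref{eq:P}, and
\begin{equation}\label{eq:err}
\sign(\hat K)=\sign(K^\ast),\qquad
|\hat K_{ij}-K^\ast_{ij}|\le C\frac{\lambda}{\lambda_\ast}|K^\ast_{ij}|
\quad\text{for all }i,j.
\end{equation}
If also $\|N\|\le c$, then $\hat K$ is the only stationary point, and the global
minimizer, of \eqref{eq:P}.
\item If $\IRR\ge1+\delta$, then no stationary point of \eqref{eq:P} or
\eqref{eq:PM} has the sign pattern of $K^\ast$.
\end{enumerate}
\end{thm}

In the setting of \cite[Theorem~4]{Bogdan}, the central limit theorem bounds the
upper limit of $\mathbb P(\nu>c\lambda)$ by $C'e^{-c'\gamma^2}$, with constants
depending on the law of $X$. Thus (i) recovers their lower bound for large
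$\gamma$. For $\IRR>1$, part (ii) improves their upper bound $1/2$ to
$C'e^{-c'\gamma^2}$. The main result is the following.

\begin{thm}\label{thm:main}
There are $c,C$ such that the following holds. Let $X$ be Gaussian and
\begin{equation}\label{eq:window}
C\sqrt{\frac{\log p}{n}}\le\lambda\le c\lambda_\ast,\qquad 0\le\alpha\le\lambda^2 .
\end{equation}
Then, with probability at least $1-Ce^{-cn\lambda^2}$:
\begin{enumerate}[(i)]
\item If $\IRR\le1-\delta$, then \eqref{eq:PM} has exactly one stationary point
$\hat K$, and it satisfies \eqref{eq:err}.
\item If $\IRR\le1-\delta$ and $n\ge p$, then $\hat K$ is the unique global
minimizer of \eqref{eq:P}. For $n\ge Cp$ it is also the only stationary point of
\eqref{eq:P}.
\item If $\IRR\ge1+\delta$, then no stationary point of either problem has the
sign pattern of $K^\ast$.
\end{enumerate}
\end{thm}

The range of $\alpha$ contains $0$ and the value $4/n$ recommended in
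\cite{Carter}. Part (ii) includes $n=p$, although $S$ is then close to singular.

\begin{cor}\label{cor:rates}
Let $X$ be Gaussian and $\IRR\le1-\delta$. There are $C_1,C_2,\varepsilon>0$,
depending only on $(\kappa,\delta,M)$, with the following property. Take
$\lambda=C_1\sqrt{(\log p)/n}$ and $0\le\alpha\le\lambda^2$. If $n\ge p$, then
with probability at least $1-1/p$ the global minimizer of \eqref{eq:P} is unique
and has the sign pattern of $K^\ast$, in each of these cases:
\begin{enumerate}[(a)]
\item the graph is a forest and $n\ge C_2\rho^{-2}\log p$;
\item $d\le\kappa$ and $n\ge C_2\rho^{-2}\log p$;
\item $\chi\le\kappa$, $\opnorm\Sigma\le\kappa$ and $n\ge C_2\rho^{-2}\log p$;
\item the graph is arbitrary and $n\ge C_2(s^2+s\rho^{-2})\log p$.
\end{enumerate}
For the capped problem \eqref{eq:PM}, the condition $n\ge p$ can be dropped in
{\rm(a)}, {\rm(c)} and {\rm(d)}, and replaced by
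$n\ge C_2p^{1-\varepsilon}\log p$ in {\rm(b)}.
\end{cor}

No estimator can improve the order $\rho^{-2}\log p$, even on graphs with a single
edge and $\rho\le1/2$. This known bound \cite{WWR} follows from Fano's inequality
applied to the $\binom p2$ positions of the edge. Each of these models is at
Kullback--Leibler divergence $O(\rho^2)$ from $\mathcal N_p(0,I)$.

\subsubsection{Hubs and comparison with GLASSO}

The GLASSO guarantee in \cite{Ravi} has a term $d^2\log p$ in its sample size,
with a factor depending on the analogues of $\chi$ and $\opnorm\Sigma$. Case (a)
involves none of these quantities, and case (b) needs no bound on $\chi$ or
$\opnorm\Sigma$. For a star with $\rho$ of order $p^{-1/2}$, we need $p\log p$
observations, whereas $d^2\log p=p^2\log p$.

The star used as a benchmark in \cite{Bogdan,CM} has $\rho=p^{-1/2}$. Its smallest
eigenvalue is of order $1/p$, so \eqref{eq:spec} fails for bounded $\kappa$. For
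stars we can remove that assumption.

\begin{thm}\label{thm:hub}
Let $p\ge3$ and let $X$ be Gaussian. Suppose that $|R^\ast_{1i}|=\rho$ for
$i\ge2$, that there are no other edges, and that $0<(p-1)\rho^2<1$. There are
absolute constants $c,C$ such that, if $\alpha=0$ and
$C\sqrt{(\log p)/n}\le\lambda\le c\rho$, then with probability at least
$1-Ce^{-cn\lambda^2}$ the global minimizer of \eqref{eq:P} is unique and has the
sign pattern of $K^\ast$.
\end{thm}

\subsection{Limits of sign recovery}

For $n<p$, a solution of \eqref{eq:P} can be restored by increasing $\alpha$
\cite{CM}. The resulting bias can prevent recovery.

\begin{thm}\label{thm:threshold}
\begin{enumerate}[(i)]
\item If $n<p$ and $\alpha<1-n/p$, then $F$ is unbounded below.
\item Let $p\ge5$ and let $X$ be Gaussian. Suppose that
$R^\ast_{12}=R^\ast_{23}=1/4$, $R^\ast_{45}=\rho\in(0,1/4]$, and there are no
other edges. There are absolute constants $c,C,C_0$ such that, if
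$n\le(1-C_0\rho)p$, then with probability at least $1-Ce^{-cn\rho^2}$ no pair
$(\lambda,\alpha)$ gives a global minimizer of \eqref{eq:P} with the sign pattern
of $K^\ast$.
\end{enumerate}
\end{thm}

Part (i) is elementary. It was suggested numerically in \cite{CM}, and \cite{PCSS}
has an analogue for its own objective. The model in (ii) satisfies \eqref{eq:spec}
with $\kappa=2$ and has $\IRR=15/32$. Hence, as $\rho\to0$, even the constant in
the condition $n\ge p$ is optimal, whatever the tuning.

One would like the rate $\rho^{-2}\log p$ for every graph that satisfies
\eqref{eq:spec} and $\IRR\le1-\delta$. This fails already for two adjacent hubs
with common neighbors.

\begin{thm}\label{thm:book}
There is an absolute constant $a>0$ with the following property. Let $p=2m+4$ and
$0<\rho\le a^2/\sqrt m$. Let $X$ be Gaussian, with edges
\[
R^\ast_{12}=R^\ast_{34}=\rho,\qquad
R^\ast_{1k}=R^\ast_{2k}=a/\sqrt m\quad(5\le k\le m+4),
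\]
and with the remaining $m$ vertices isolated. Then \eqref{eq:spec} holds with
$\kappa=2$, and $\IRR\le5a/\sqrt m$. If $\alpha=0$ and
$p\le n\le\frac14a^2m\rho^{-2}\log m$, then with probability tending to one as
$m\to\infty$, no $\lambda\ge0$ gives a stationary point of \eqref{eq:P} with the
sign pattern of $K^\ast$.
\end{thm}

Here $s\asymp m$ and $s^2=O(s\rho^{-2})$. So Corollary~\ref{cor:rates}(d) is
attained up to a constant factor.

\begin{remark}
Some questions remain open. We do not know whether the term $s^2$ in (d) is needed
when $\rho\gg s^{-1/2}$. For $p\le n<Cp$, we do not exclude stationary points of
\eqref{eq:P} that violate the cap. The boundary case $\IRR=1$, which
\cite{Bogdan} covers in fixed dimension, is not treated here.
\end{remark}

\appendix

\section{Proofs}\label{sec:proofs}

By scale invariance we assume $D^\ast=I$. Then $K^\ast=R^\ast$, $N=S-\Sigma$ and
$\Sigma_{ii}\ge1$. Constants may change from line to line, and $O(x)$ denotes a
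quantity of absolute value at most $Cx$.

\subsection{Proof of Lemma \ref{lem:kkt}}

Put $A=R^{-1}-DSD$. Optimality in $R$ gives $\odiag(A)=\lambda\Pi$. Optimality in
$D_i$ gives $(RDSD)_{ii}=1-\alpha-\Lambda_{ii}$, with $\Lambda_{ii}$ as in the
statement. Hence $\alpha+\Lambda_{ii}=(RA)_{ii}=A_{ii}+\lambda r_i(R)$, which is
\eqref{eq:kkt}. If $\Lambda_{ii}=0$, the same computation turns \eqref{eq:kkt}
into $(SK)_{ii}=1-\alpha$. The diagonal of \eqref{eq:kkt} gives
$K_{ii}S_{ii}=(R^{-1})_{ii}+\lambda r_i(R)-\alpha\ge1-\alpha$. Finally,
\[
F(K)\ge-\log\det R+\sum_i\bigl(\lambda_{\min}(S)K_{ii}-(1-\alpha)\log K_{ii}\bigr)
\]
and $-\log\det R\ge0$. So the sublevel sets are compact in both stated cases. \qed

\subsection{Proof of Theorem \ref{thm:det}}

We first study $F$ around a reference matrix $Q\in\Spp$ with unit diagonal and
$\|Q\|\le b$. For $K=DRD\in\Spp$, write
\[
B=B(K,Q)=\tr(Q^{-1}K)-\log\det(Q^{-1}K)-p.
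\]
This divergence is nonnegative and vanishes only at $K=Q$.

\begin{lemma}\label{lem:fenchel}
For every symmetric $A$,
\begin{equation}\label{eq:fenchel}
|\ip A{K-Q}|\le2b\|A\|B+2b\|A\|_F\sqrt B .
\end{equation}
Moreover, with $C$ depending only on $b$,
\begin{equation}\label{eq:diag}
\sum_i\min\{|D_i^2-1|,(D_i^2-1)^2\}\le CB .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $A\ne0$ and $B>0$. Let $0<t\le1/(2b\|A\|)$. Put
$G=tQ^{1/2}AQ^{1/2}$ and $\tilde K=Q^{-1/2}KQ^{-1/2}$, so that $\|G\|\le1/2$. From
$\tr((I-G)\tilde K)-\log\det((I-G)\tilde K)\ge p$ we obtain
\[
t\ip A{K-Q}\le B-\log\det(I-G)-\tr\,G\le B+t^2b^2\|A\|_F^2 .
\]
Choose $1/t=2b\|A\|+b\|A\|_F/\sqrt B$, and repeat the argument with $-A$. This
proves \eqref{eq:fenchel}.

Now let $A$ be diagonal, with $A_{ii}$ equal to $D_i^2-1$ truncated to $[-1,1]$.
The left side $x$ of \eqref{eq:diag} equals $\ip A{K-Q}$, and $\|A\|_F^2\le x$.
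Thus $x\le2bB+2b\sqrt{xB}$, which gives \eqref{eq:diag}.
\end{proof}

Put $\Pi_Q=\sign(\odiag(Q))$ and $Z_Q=\Pi_Q-r(Q)$, and note that $\ip{Z_Q}Q=0$.
For $q\in\{0,1\}$, let $w_{ij}=(D_iD_j)^{-q}$ and
\[
\Phi_q=\ip{Z_Q}K+\sum_{i\ne j}w_{ij}(|Q_{ij}|-|R_{ij}|),\qquad
\Xi_q=\sum_{(i,j)\colon Q_{ij}=0}w_{ij}|R_{ij}| .
\]
If $Q^{-1}-S=\lambda Z_Q+\alpha I+G$ for some symmetric $G$, substitution in
\eqref{eq:P} gives
\begin{equation}\label{eq:value}
F(K)-F(Q)=B-\lambda\Phi_0-\ip G{K-Q}-\alpha\sum_i(D_i^2-1-\log D_i^2).
\end{equation}
The case $q=0$ serves to compare objective values, and $q=1$ to compare
stationary points.

\begin{lemma}\label{lem:key}
Let $H$ be symmetric and zero on the support of $Q$, with
$\|H\|_\infty\le(1-\delta)\lambda$. If $q=1$, assume that $D_i^2\ge1/b$ for all
$i$. Then, with $C$ depending only on $b$ and $\delta$,
\[
\lambda\Phi_q+\ip HK\le C\bigl(\lambda\|\Pi_Q\|+\|H\|\bigr)B
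-\tfrac12\delta\lambda\,\Xi_q .
\]
\end{lemma}

\begin{proof}
The inequalities $D_i^2+D_j^2\ge2D_iD_j$ and $|R_{ij}|\ge(\Pi_Q)_{ij}R_{ij}$ give
\begin{equation}\label{eq:phi}
\Phi_q\le\sum_{i\ne j}(\Pi_Q)_{ij}(R_{ij}-Q_{ij})(D_iD_j-w_{ij})-\Xi_q .
\end{equation}
Let $T=\{i\colon|D_i^2-1|>\delta/8\}$. By \eqref{eq:diag},
\begin{equation}\label{eq:T}
|T|+\sum_{i\in T}(D_i^2+D_i^{-2q})+\sum_{i\notin T}(D_i-1)^2\le CB .
\end{equation}
For symmetric $A$, let $A^\flat$ keep only the block $T^c\times T^c$, and let
$A^\sharp=A-A^\flat$. Then $A^\sharp$ has rank at most $2|T|$ and norm at most
$2\|A\|$.

\emph{Entries that meet $T$.} We claim that
\begin{equation}\label{eq:sharp}
|\ip{A^\sharp}Y|\le C\|A\|B\quad\text{for }
Y\in\{D^\theta RD^\theta,\,D^\theta QD^\theta\},\ \theta\in\{1,-q\}.
\end{equation}
Let $G=((A^\sharp)^2)^{1/2}$. Since $0\preceq Y\preceq2(Y_{TT}\oplus Y_{T^cT^c})$,
\[
|\ip{A^\sharp}Y|\le\ip GY\le2\|G\|\sum_{i\in T}D_i^{2\theta}+2\ip G{Y^\flat}.
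\]
The first term is controlled by \eqref{eq:T}. The $D_i$ with $i\notin T$ are
bounded above and below. So $\ip G{Y^\flat}$ equals $\ip{G'}K$ or $\ip{G'}Q$,
where $G'$ has rank at most $2|T|$ and norm at most $C\|A\|$. Consequently
$|\ip{G'}Q|\le C\|A\|B$ and $\|G'\|_F\le C\|A\|\sqrt B$. Now \eqref{eq:fenchel}
proves \eqref{eq:sharp}.

Apply \eqref{eq:sharp} with $A=\Pi_Q$ and with $A=H$. The terms of the sum in
\eqref{eq:phi} that meet $T$ contribute at most $C\|\Pi_Q\|B$, and
$\ip{H^\sharp}K\le C\|H\|B$.

\emph{The block $T^c\times T^c$.} Let $\bar D$ be $D$ with the entries indexed by
$T$ replaced by one. Then $\|\bar D-I\|_F\le C\sqrt B$. The rest of the sum in
\eqref{eq:phi} equals
\[
\ip{G''}{K-\bar DQ\bar D},\qquad
G''=\Pi_Q^\flat-\bar D^{-1-q}\,\Pi_Q^\flat\,\bar D^{-1-q}.
\]
We have $\|G''\|\le C\|\Pi_Q\|$, $\|G''\|_F\le C\|\Pi_Q\|\sqrt B$ and
$\|Q-\bar DQ\bar D\|_F\le C\sqrt B$. By \eqref{eq:fenchel}, this part is also at
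most $C\|\Pi_Q\|B$. Finally,
\[
\ip{H^\flat}K\le(1-\delta)(1+\delta/8)^2\lambda\,\Xi_q\le(1-\delta/2)\lambda\,\Xi_q .
\]
Adding the bounds proves the lemma.
\end{proof}

We now construct the witness. Let $\eta$ be small in terms of $(\kappa,\delta,M)$,
and assume
\[
\lambda\le\eta\lambda_\ast,\qquad \nu\le\eta\lambda .
\]
Define $Z(K)=D^{-1}(\Pi^\ast-\diag(\Pi^\ast R))D^{-1}$. If $K$ has the sign
pattern of $K^\ast$, then $\diag(\Pi^\ast R)=r(R)$. In particular,
$Z(R^\ast)=Z^\ast$.

Let $\varrho$ be the spectral norm of the indicator matrix of $\Supp$. Then
$\sqrt d\le\varrho\le d$, and $\|A\|\le\varrho\|A\|_\infty$ for $A\in\cE$. We also
have
\begin{equation}\label{eq:varrho}
\lambda\varrho\le C\eta .
\end{equation}
For a forest, sign changes of the coordinates turn $R^\ast$ into the entrywise
absolute value $|R^\ast|$, and also into $2I-|R^\ast|$. Hence
$\|\,|R^\ast|\,\|<2$ and $\varrho<2/\rho$. For other graphs, $\cT\Sigma=R^\ast$
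gives $\chi\ge1/\kappa$, so $\varrho\le d\le\kappa\omega$. This proves
\eqref{eq:varrho}.

\begin{lemma}\label{lem:witness}
There is $\hat K=\hat D\hat R\hat D\in\cE\cap\Spp$ that satisfies \eqref{eq:err}
and
\begin{gather}
\cP(\hat K^{-1}-S)=\lambda Z(\hat K)+\alpha\hat D^{-2},\label{eq:wit}\\
\|\hat K-R^\ast\|\le C\eta,\qquad
\|\cP^\perp(\hat K^{-1}-\Sigma-\lambda Y^\ast)\|_\infty\le C(1+\IRR)\eta\lambda .
\label{eq:wit2}
\end{gather}
\end{lemma}

\begin{proof}[Proof for graphs that are not forests]
Let $K=R^\ast+\Delta$ with $\Delta\in\cE$ and $\|\Delta\|\le1/(2\kappa)$. Then
\[
K^{-1}=\Sigma-\Sigma\Delta\Sigma+\mathcal R,\qquad
\mathcal R=\Sigma\Delta K^{-1}\Delta\Sigma .
\]
So \eqref{eq:wit} is equivalent to
\begin{equation}\label{eq:fix}
\Delta=\Delta_1+\cT\mathcal Q(\Delta),\qquad
\Delta_1=-\lambda U^\ast-\cT(N+\alpha I),
\end{equation}
where $\mathcal Q(\Delta)=\mathcal R-\lambda(Z(K)-Z^\ast)-\alpha(D^{-2}-I)$.

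The off-diagonal entries of $Z(K)-Z^\ast$ are $O(\|\Delta\|_\infty)$. Its $i$th
diagonal entry is $O(\sum_j|\Delta_{ij}|+r_i(R^\ast)\|\Delta\|_\infty)$. By the
Cauchy--Schwarz inequality, $r_i(R^\ast)^2$ is at most $\kappa^2$ times the degree
of $i$. In particular, $\|Z^\ast\|_F\le C\sqrt s$. Each column of $\Delta\Sigma$
has Euclidean norm at most
$\min\{\sqrt d\,\opnorm\Sigma,\kappa d\}\|\Delta\|_\infty$. It follows that
\begin{align}
\|\mathcal R\|_\infty+\|\mathcal Q(\Delta)\|_\infty
&\le Cd\sigma\|\Delta\|_\infty^2+Cd\lambda\|\Delta\|_\infty,\label{eq:Qinf}\\
\|\mathcal R\|_F+\|\mathcal Q(\Delta)\|_F
&\le C\|\Delta\|_F^2+C\sqrt s\,\lambda\|\Delta\|_F.\label{eq:QF}
\end{align}
We also use $\|\cT A\|_\infty\le\chi\|A\|_\infty$,
$\|\cT A\|_F\le\kappa^2\|\cP A\|_F$, and
$\|\Sigma U\Sigma\|_\infty\le\kappa^2\sigma\|U\|_\infty$ for $U\in\cE$.

Suppose $\omega=d\chi\sigma^2\beta^2$, and consider the ball
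$\|\Delta-\Delta_1\|_\infty\le\lambda$ in $\cE$. On it,
$\|\Delta\|_\infty\le3\beta\lambda$ and $\|\Delta\|\le3d\beta\lambda\le C\eta$. By
\eqref{eq:Qinf},
\[
\|\cT\mathcal Q(\Delta)\|_\infty\le C\chi d\sigma\beta^2\lambda^2
\le C\eta\lambda/\sigma .
\]
Suppose instead $\omega=s$, and consider the ball
$\|\Delta-\Delta_1\|_F\le\lambda$. On it, $\|\Delta\|_\infty\le3\beta\lambda$ and
$\|\Delta\|_F\le C\sqrt s\,\lambda\le C\eta$. By \eqref{eq:QF},
$\|\cT\mathcal Q(\Delta)\|_F\le Cs\lambda^2\le C\eta\lambda$.

In both cases the right side of \eqref{eq:fix} maps the ball continuously into
itself, and Brouwer's theorem gives a solution. The bound
$3\beta\lambda\le3(\lambda/\lambda_\ast)\rho$ yields \eqref{eq:err}. Lastly,
\[
K^{-1}-\Sigma-\lambda Y^\ast
=\Sigma\,\cT(N+\alpha I)\,\Sigma-\Sigma\,\cT\mathcal Q(\Delta)\,\Sigma+\mathcal R,
\]
and each of the three terms has entries $O(\eta\lambda)$.
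\end{proof}

\begin{proof}[Proof for forests]
We use the classical formulas for decomposable models \cite[Section~5.3]{Lau}.
Suppose that symmetric values $W_{ij}$, $(i,j)\in\Supp$, are given, with
$W_{ii}>0$ and with $c_{ij}=W_{ij}/\sqrt{W_{ii}W_{jj}}\in(-1,1)$ on edges. They
have a unique positive definite completion $W$ with $K=W^{-1}\in\cE$, and
\begin{equation}\label{eq:tree}
K_{ij}=\frac{-W_{ij}}{W_{ii}W_{jj}(1-c_{ij}^2)}\quad(i\sim j),\qquad
K_{ii}=\frac1{W_{ii}}\Bigl(1+\sum_{j\sim i}\frac{c_{ij}^2}{1-c_{ij}^2}\Bigr).
\end{equation}
Entries of $W$ between different components vanish. Within a component,
\begin{equation}\label{eq:path}
W_{ij}=\prod_eW_e\Big/\prod_vW_{vv}\qquad(i\ne j),
\end{equation}
where $e$ runs over the edges, and $v$ over the interior vertices, of the path
from $i$ to $j$.

Let $c^\ast_{ij}$ correspond to $W=\Sigma$. Conditioning reduces variance, so
$\Sigma_{ii}(1-c_{ij}^{\ast2})\ge1/R^\ast_{ii}=1$. Hence
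$1-c_{ij}^{\ast2}\ge1/\kappa$, and \eqref{eq:tree} gives $|\Sigma_e|\ge\rho$ on
edges. The neighbors of a vertex are pairwise nonadjacent, so positive
definiteness gives $\sum_{j\ne i}R_{ij}^{\ast2}<1$. Therefore
$r_i(R^\ast)<1/\rho$.

Put $\zeta=5\lambda/\rho$ and consider the box $|W_f/\Sigma_f-1|\le\zeta$,
$f\in\Supp$. The sum in \eqref{eq:tree} has positive terms. So on this box
\begin{equation}\label{eq:rel}
K_f=R^\ast_f(1+O(\zeta)),\qquad Z(K)_f=Z^\ast_f(1+O(\zeta))\qquad(f\in\Supp).
\end{equation}
The map $W\mapsto\cP S+\lambda Z(K)+\alpha D^{-2}$ has values within
$3\lambda\le\zeta|\Sigma_e|$ of $\Sigma$ on edges. On the diagonal they are within
$2\lambda+2\lambda/\rho\le\zeta\Sigma_{ii}$. Thus it preserves the box, and
Brouwer's theorem gives a solution of \eqref{eq:wit}. By \eqref{eq:rel} and
$\|\,|R^\ast|\,\|<2$, it satisfies \eqref{eq:err} and $\|K-R^\ast\|\le C\eta$.

It remains to treat non-edges. Differentiating \eqref{eq:path} for
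$(R^\ast-tU^\ast)^{-1}$ at $t=0$ gives
\begin{equation}\label{eq:Ytree}
Y^\ast_{ij}=\Sigma_{ij}\Bigl(\sum_e\frac{Z^\ast_e}{\Sigma_e}
-\sum_v\frac{Z^\ast_{vv}}{\Sigma_{vv}}\Bigr)
=\Sigma_{ij}\Bigl(\sum_v\frac{r_v(R^\ast)}{\Sigma_{vv}}
-\sum_e\frac1{|\Sigma_e|}\Bigr).
\end{equation}
Across components, $W_{ij}=\Sigma_{ij}=Y^\ast_{ij}=0$. Fix a path of length
$\ell\ge2$ from $i$ to $j$, and let $f$ range over the $2\ell-1$ index pairs in
\eqref{eq:path}. Put $\theta=(1-1/(2\kappa))^{1/2}$. Since
$\Sigma_{ij}=\sqrt{\Sigma_{ii}\Sigma_{jj}}\prod_ec^\ast_e$, we have
\begin{equation}\label{eq:decay}
|\Sigma_{ij}/\Sigma_f|\le C\theta^\ell,\qquad
|\Sigma_{ij}Z^\ast_f/\Sigma_f|\le C(1+\IRR)\theta^\ell .
\end{equation}
Only the second bound for $f=(v,v)$ needs an argument. Let $u,w$ be the neighbors
of $v$ on the path. Formula \eqref{eq:Ytree} for the non-edge $(u,w)$ gives
$|\Sigma_{uw}|r_v(R^\ast)/\Sigma_{vv}\le\IRR+C$. In addition,
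$|\Sigma_{ij}|\le C\theta^\ell|\Sigma_{uw}|$.

Let $x_f=W_f/\Sigma_f-1$, so that $|x_f|\le5\eta$. By \eqref{eq:wit} and
\eqref{eq:rel},
\[
\Sigma_fx_f=\lambda Z^\ast_f(1+O(\eta))+O(\eta\lambda).
\]
With $y=\sum_f|x_f|\le10\ell\eta$, expansion of \eqref{eq:path} gives
\[
W_{ij}/\Sigma_{ij}=1+\sum_ex_e-\sum_vx_{vv}+O(y^2e^{2y}).
\]
By \eqref{eq:decay}, $|\Sigma_{ij}|y\le C(1+\IRR)\lambda\ell\theta^\ell$.
Comparing with \eqref{eq:Ytree} and using \eqref{eq:decay} again, we get
\[
|W_{ij}-\Sigma_{ij}-\lambda Y^\ast_{ij}|
\le C(1+\IRR)\eta\lambda\,\ell^2\theta^\ell e^{20\eta\ell}.
\]
For small $\eta$, the factor $\ell^2\theta^\ell e^{20\eta\ell}$ is bounded
uniformly in $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Multiply $S$, $\Sigma$ and $N$ on both sides by $\hat D=I+O(\eta)$, and keep their
names. This changes $F$ by a constant and turns the witness into $Q=\hat R$. The
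eigenvalues of $Q$ lie in $[1/(2\kappa),2\kappa]$. Moreover,
$\|Q^{-1}-\Sigma\|\le C\eta$, $\|N\|_\infty\le2\eta\lambda$ and
$1/2\le S_{ii}<2\kappa$. In particular, $Q$ satisfies the cap strictly. By
\eqref{eq:wit},
\begin{equation}\label{eq:Q}
Q^{-1}-S=\lambda Z_Q+\alpha I+G,\qquad G=H-\cP^\perp N,\qquad
H=\cP^\perp(Q^{-1}-\Sigma).
\end{equation}
Since $r_i(Q)\le C\sqrt d\le C\varrho$, the bound \eqref{eq:varrho} shows that
$\cP(Q^{-1}-\Sigma)=\lambda Z_Q+\alpha I+\cP N$ has norm $O(\eta)$. Together with
\eqref{eq:wit2}, this yields
\begin{equation}\label{eq:H}
\lambda\|\Pi_Q\|+\|H\|\le C\eta,\qquad
\|H\|_\infty=\lambda\bigl(\IRR+O((1+\IRR)\eta)\bigr).
\end{equation}

Let $K=DRD$ be any stationary point of either problem. By Lemma~\ref{lem:kkt},
$D_i^2\ge1/b$ with $b=4\kappa$. Put $Z=D^{-1}(\Pi-r(R))D^{-1}$, with $\Pi$ from
\eqref{eq:kkt}. Then $\ip ZK=0$, and $D_i^{-2}+D_j^{-2}\ge2/(D_iD_j)$ gives
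\[
\ip ZQ\le\sum_{i\ne j}\frac{|Q_{ij}|-|R_{ij}|}{D_iD_j}.
\]
Subtract \eqref{eq:Q} from \eqref{eq:kkt} and pair the result with $Q-K$. The left
side becomes $B(K,Q)+B(Q,K)\ge B$. The contribution of $\Lambda$ is nonpositive,
because $D_i>1$ at an active cap. The contribution of $\alpha$ is
$\alpha\sum_i(D_i^2-1)^2/D_i^2$, which is $O(\eta B)$ by \eqref{eq:diag}. Hence
\begin{equation}\label{eq:mono}
B\le\lambda\Phi_1+\ip GK+C\eta B .
\end{equation}

(i) By \eqref{eq:H}, both $\|H\|_\infty$ and $\|G\|_\infty$ are at most
$(1-\delta/2)\lambda$. If $K$ satisfies the cap, then $D_i^2\le2M$, so
$|\ip{\cP^\perp N}K|\le8M^2\eta\lambda\,\Xi_1$. Lemma~\ref{lem:key}, used with
$\delta/2$, turns \eqref{eq:mono} into
\[
B\le C\eta B-(\delta/4-8M^2\eta)\lambda\,\Xi_1 .
\]
For small $\eta$ this forces $B=0$, that is, $K=Q$. A global minimizer of
\eqref{eq:PM} exists, so it is $Q$. Since the cap is inactive, $Q$ is a local
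minimizer of \eqref{eq:P}.

If $\|N\|\le\eta$, then $S\in\Spp$, and $\|G\|\le C\eta$ by \eqref{eq:varrho}. We
apply Lemma~\ref{lem:key} with $G$ in place of $H$. This gives $B\le C\eta B$ with
no cap, and the conclusion follows as before.

(ii) If $K$ has the sign pattern of $K^\ast$, then $\ip GK=0$.
Lemma~\ref{lem:key} with $H=0$ and \eqref{eq:mono} again give $K=Q$. But
\eqref{eq:H} now implies $\|G\|_\infty>\lambda$, so $Q$ is not stationary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:global}

We use three standard Gaussian facts.
\begin{itemize}
\item If $A$ is symmetric with $\|A\|_F\le C$, then
$\mathbb P(|\ip AN|>t)\le2e^{-cnt^2}$ for $0<t\le1$
\cite[Theorem~6.2.1]{Ver}.
\item For a standard Gaussian $n\times k$ matrix with $k\le n$, all singular
values lie within $\sqrt k+t$ of $\sqrt n$, with probability at least
$1-2e^{-t^2/2}$ \cite[Theorem~II.13]{DS}.
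\item If a closed set has standard Gaussian measure at least $1/2$, then its
$t$-neighborhood has measure at least $1-e^{-t^2/2}$ \cite[Section~2.1]{Led}.
\end{itemize}

\begin{lemma}\label{lem:conc}
Let $p\le n$ and $\log p\le cn$. For each $\varepsilon\in(0,1)$ there is
$\varepsilon_0\in(0,\varepsilon]$, depending only on $\varepsilon$ and $\kappa$,
such that the following holds with probability at least $1-C'e^{-c'n}$, where
$c',C'$ also depend only on $\varepsilon$ and $\kappa$. First, $\|S\|\le9\kappa$
and $\log\det S\ge-8n$. Second, for every set $V$ with
$1\le k=|V|\le\varepsilon_0n$ and complement $J$, we have
$\lambda_{\min}(S_{VV})\ge1/(4\kappa)$ and
\[
S_{J|V}-\frac{n-k}n\Sigma_{J|V}=N'+N'',\qquad
\|N'\|_\infty\le C\sqrt{\frac{\log p}n},\quad\|N''\|_F\le\varepsilon ,
\]
with $N',N''$ symmetric.
\end{lemma}

\begin{proof}
The bound on $\|S\|$ follows from the second fact. By Bartlett's decomposition,
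$\det(SR^\ast)$ is a product of independent variables $\chi_j^2/n$, $n-p<j\le n$.
Convexity gives $\mathbb E(\chi_j^2/j)^{-1/4}\le\mathbb E(\chi_1^2)^{-1/4}<2$.
Also $\prod_j(j/n)\ge n!/n^n\ge e^{-n}$. Thus
$\mathbb E\det(SR^\ast)^{-1/4}\le2^ne^{n/4}\le e^n$. Since $\det R^\ast\le1$,
Markov's inequality gives $\mathbb P(\log\det S<-8n)\le e^{-n}$.

Fix $V$. If $\varepsilon_0\le1/16$, the bound on $S_{VV}$ fails with probability
at most $2e^{-n/32}$. The matrix $S_{J|V}$ is distributed as
$n^{-1}\Sigma_{J|V}^{1/2}G^\top G\,\Sigma_{J|V}^{1/2}$, where $G$ is a standard
Gaussian $(n-k)\times(p-k)$ matrix. Let $\mathcal G$ be the set of $G$ for which
$\|G\|\le3\sqrt n$ and the asserted decomposition holds with $N''=0$. For large
$C$, the first two facts show that $\mathcal G$ has measure at least $1/2$.

Put $u=\varepsilon/(7\kappa)$. With probability at least $1-e^{-u^2n/2}$, there is
$G_0\in\mathcal G$ with $\|G-G_0\|_F\le u\sqrt n$. Then
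$\|G^\top G-G_0^\top G_0\|_F\le7un$, which gives the decomposition. There are at
most $(e/\varepsilon_0)^{\varepsilon_0n}$ sets $V$. For small $\varepsilon_0$, a
union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operator $\cT$ is self-adjoint and has norm at most $\kappa^2$ for the
Frobenius inner product. So each entry of $N$, $\cT N$ and $\Sigma(\cT N)\Sigma$
has the form $\ip AN$ with $\|A\|_F\le\kappa^4$. For graphs that are not forests,
the entries of $\cT I$ and $\Sigma(\cT I)\Sigma$ are $O(\omega)$. Hence $\alpha$
contributes $O(\lambda^2/\lambda_\ast)$ to $\nu$ for every graph. For any fixed
small $\eta$, a union bound and suitable constants in \eqref{eq:window} give
$\lambda\le\eta\lambda_\ast$ and $\nu\le\eta\lambda$, with the stated probability.
If $n\ge Cp$, we also have $\|N\|\le\eta$ with that probability.
Theorem~\ref{thm:det} now proves everything except global optimality for $n\ge p$.

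For that claim we work on the event of Lemma~\ref{lem:conc}. We choose, in this
order, a small $\varepsilon$, the corresponding $\varepsilon_0$, a large $L$ and a
small $\eta$. The constants $C$ below do not depend on these four numbers. Let
$K=DRD$ be a global minimizer of \eqref{eq:P}, and put
\[
V=\{i\colon\lambda r_i(R)>L\},\qquad J=V^c,\qquad k=|V| .
\]

\emph{Step 1: $V$ is small.} By Lemma~\ref{lem:kkt}, $D_i^2\ge1/(4\kappa)$.
Therefore
\[
\log\det S+p+Lk-Cp\le F(K)\le F(I)=\tr\,S\le Cp .
\]
So $Lk\le Cn$, and $k\le\varepsilon_0n$ once $L\ge C/\varepsilon_0$.

Now rescale by $\hat D$, as in the proof of Theorem~\ref{thm:det}. This does not
change $V$, and it changes the spectral and norm bounds of Lemma~\ref{lem:conc} by
factors at most two. For $k=0$, put $N'=N$ and $N''=0$. In all cases
$\|N'\|_\infty\le2\eta\lambda$, by \eqref{eq:window}.

\emph{Step 2: conditioning on $V$.} Let $F_J$ be the objective \eqref{eq:P} on the
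index set $J$ with data $S_{J|V}$. We have $\det K=\det K_{JJ}\det K_{V|J}$.
Completing the square gives
$\tr(SK)\ge\tr(S_{J|V}K_{JJ})+\tr(S_{VV}K_{V|J})$. Minimizing over $K_{V|J}$, we
obtain
\[
-\log\det K+\tr(SK)\ge-\log\det K_{JJ}+\tr(S_{J|V}K_{JJ})+\log\det S_{VV}+k .
\]
The rows in $V$ add at least $Lk$ to the $\ell_1$ penalty, and at least $-Ck$ to
the logarithmic penalty. Hence $F(K)\ge F_J(K_{JJ})+(L-C)k$.

For the witness, $-\log\det Q_{V|J}\le Ck$ and $\lambda r_i(Q)\le C$. The matrix
$S-(S_{J|V}\oplus0)$ has rank $k$ and lies between $0$ and $S$, so its inner
product with $Q$ is at most $Ck$. Hence $F(Q)\le F_J(Q_{JJ})+Ck$. Since
$F(K)\le F(Q)$,
\begin{equation}\label{eq:cond}
0\ge F_J(K_{JJ})-F_J(Q_{JJ})+(L-C)k .
\end{equation}

\emph{Step 3: $Q_{JJ}$ is nearly stationary for $F_J$.} Write $W=Q^{-1}$ and
$A^V=A_{JJ}-A_{J|V}$. Since $(Q_{JJ})^{-1}=W_{J|V}$,
\[
(Q_{JJ})^{-1}-S_{J|V}=(W-S)_{JJ}+(\Sigma^V-W^V)+(S^V-\Sigma^V).
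\]
With $N_1=N_{JJ}-N'$, the last term is
\begin{equation}\label{eq:SV}
S^V-\Sigma^V=N_1-N''+\tfrac kn\Sigma_{J|V}.
\end{equation}
Let $E_0$ be diagonal with entries $\sum_{j\in V}|Q_{ij}|$, $i\in J$. Then
\eqref{eq:Q} gives
\begin{gather*}
(Q_{JJ})^{-1}-S_{J|V}=\lambda Z_{Q_{JJ}}+\alpha I+H_{JJ}-\cP^\perp N'+E,\\
E=-\lambda E_0+(\Sigma^V-W^V)+\cP N_1-N''+\tfrac kn\Sigma_{J|V},
\end{gather*}
where $\cP$ and $\cP^\perp$ act on the block $J\times J$. We claim that
\begin{equation}\label{eq:E}
\|E\|\le C(\eta+\varepsilon),\qquad\|E\|_F\le C\sqrt k .
\end{equation}
For $k=0$ we have $E=0$. For $k\ge1$ we check each term.
\begin{itemize}
\item We have $\|E_0\|\le C\varrho$ and $\|E_0\|_F\le\varrho\sqrt k$, so
\eqref{eq:varrho} handles $\lambda E_0$.
\item The matrix $\Sigma^V-W^V$ has rank at most $2k$. Its norm is $O(\eta)$,
because $\|W-\Sigma\|\le C\eta$.
\item The last two terms of $E$ satisfy \eqref{eq:E}, since
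$k\le\varepsilon n$ and $p\le n$.
\item The matrices $S^V$ and $\Sigma^V$ have bounded norm and rank at most $k$.
So \eqref{eq:SV} gives $\|\cP N_1\|_F\le\|N_1\|_F\le C\sqrt k$. Also
$\|\cP N_1\|\le\varrho\|N_1\|_\infty\le C\eta$.
\end{itemize}

\emph{Step 4: conclusion.} Let $B$ and $\Xi_0$ now refer to the pair
$(K_{JJ},Q_{JJ})$. If $D_i^2,D_j^2\le2$, then $|K_{ij}|\le2|R_{ij}|$. Otherwise we
use $|K_{ij}|\le|R_{ij}|\max\{D_i^2,D_j^2\}$. Since $r_i(R)\le L/\lambda$ on $J$,
the bound \eqref{eq:diag} gives
\[
|\ip{\cP^\perp N'}{K_{JJ}}|
\le2\eta\lambda\Bigl(2\Xi_0+\frac{2L}\lambda\sum_{i\in J\colon D_i^2>2}D_i^2\Bigr)
\le4\eta\lambda\,\Xi_0+C\eta LB .
\]
Apply \eqref{eq:value} to $F_J$. Use Lemma~\ref{lem:key} with $q=0$, $\delta/2$
and $H_{JJ}$. Use \eqref{eq:fenchel} and \eqref{eq:E} for $E$, and
\eqref{eq:diag} for the term with $\alpha$. This yields
\begin{align*}
F_J(K_{JJ})-F_J(Q_{JJ})
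&\ge\bigl(1-C(\varepsilon+\eta+\eta L)\bigr)B-C\sqrt{kB}
+(\delta/4-4\eta)\lambda\,\Xi_0\\
&\ge B/2-Ck .
\end{align*}
By \eqref{eq:cond}, $0\ge B/2+(L-C)k$. For $L>C$ this forces $k=0$ and $B=0$, so
$K=Q$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:rates}}

It suffices to bound $\lambda_\ast$ from below. For forests $\lambda_\ast=\rho$,
so we assume that the graph has a cycle. Case (d) follows from $\omega\le s$ and
$\|U^\ast\|_F\le\kappa^2\|Z^\ast\|_F\le C\sqrt s$.

(c) For a coordinate projection $P=e_ie_i^\top$, we have
$\cT(\Sigma P+P\Sigma)=PR^\ast+R^\ast P$. Since $\Gamma_{\Supp\Supp}$ is
symmetric, $\chi$ also bounds $\cT$ in the entrywise $\ell_1$ norm. Therefore
$d\rho\le\opnorm{R^\ast}\le\chi\opnorm\Sigma\le\kappa^2$. It follows that
$\beta\le\chi\|Z^\ast\|_\infty+1\le C$ and $\omega\le C/\rho$. So
$\lambda_\ast\ge c\rho$.

(b) From $U^\ast=R^\ast Y^\ast R^\ast$ and $\|Y^\ast\|_\infty\le d$ we get
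$\beta\le d^3$. Thus $\omega\le C\chi$. We bound $\chi$ by the conjugation
argument of Combes and Thomas \cite{CT}. Fix $(i,j)\in\Supp$. Let
$h_k=\min\{\mathrm{dist}(i,k),p\}$, and let $E$ be diagonal with entries
$e^{th_k}$. Then $\|ER^\ast E^{-1}-R^\ast\|\le(e^t-1)d$. For small $t=t(\kappa)>0$
this gives $\|E\Sigma E^{-1}-\Sigma\|\le1/(2\kappa^3)$.

Now $\Gamma_{\Supp\Supp}\succeq\kappa^{-2}I$. Conjugating it by the diagonal
matrix with entries $e^{th_k}$, $(k,l)\in\Supp$, changes it by at most
$1/(2\kappa^2)$ in norm. So the column $g$ of $(\Gamma_{\Supp\Supp})^{-1}$ indexed
by $(i,j)$ satisfies $\sum_{(k,l)}e^{2th_k}g_{kl}^2\le4\kappa^4$. At most
$\kappa^h$ vertices have $h_k\le h$. With $\varepsilon=2t/\log\kappa$, which we
may take at most $1/2$, the Cauchy--Schwarz inequality gives
\[
\|g\|_1^2\le4\kappa^4d\sum_ke^{-2th_k}\le C\sum_{m=1}^pm^{-\varepsilon}
\le Cp^{1-\varepsilon}.
\]
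Hence $\lambda_\ast\ge c\min\{\rho,p^{-(1-\varepsilon)/2}\}$. It remains to
observe that $n\ge p$ implies $n\ge Cp^{1-\varepsilon}\log p$ when $n$ exceeds a
constant. This is ensured by taking $C_2$ large. \qed

\subsection{Proof of Theorem \ref{thm:hub}}

All constants here are absolute. Fix a small $\eta$ and let $\lambda\le\eta\rho$.
With $t_i=R^\ast_{1i}$, we have $X_i=-t_iX_1+\xi_i$ for $i\ge2$. The $\xi_i$ are
independent standard normal variables, independent of $X_1$, and
$1/\Sigma_{11}=1-(p-1)\rho^2$. Put $\hat t_i=-S_{1i}/S_{11}$ and
$\Omega=S_{\{2,\dots,p\}|\{1\}}$.

Given the observations of $X_1$, the error $\hat t_i-t_i$ is
$\mathcal N(0,1/(nS_{11}))$. The matrix $n\Omega$ is standard Wishart with $n-1$
degrees of freedom. The assumptions force $n\ge Cp$. So, with the stated
probability,
\[
|S_{11}/\Sigma_{11}-1|\le\eta,\quad|\hat t_i-t_i|\le\eta\lambda,\quad
\|\Omega-I\|_\infty\le\eta\lambda,\quad\|\Omega-I\|\le\eta .
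\]

Consider the box of $K\in\cE$ with $|K_f/R^\ast_f-1|\le\zeta$ for $f\in\Supp$,
where $\zeta$ is small. Put $E=\lambda Z(K)$. Then $|E_{1i}|,|E_{ii}|\le2\lambda$
for $i\ge2$, and $|E_{11}|\le2\lambda/\rho$. Let
\[
w=S_{11}+E_{11}=\Sigma_{11}(1+O(\eta)),\qquad y_i=E_{1i}+\hat t_iE_{11}=O(\lambda).
\]
In the basis $e_1$, $e_i+\hat t_ie_1$, one sees that the Schur complement $\Theta$
of the first entry of $S+E$ is
\begin{equation}\label{eq:Theta}
\Theta_{ij}=\Omega_{ij}+E_{ij}+\hat t_iE_{1j}+\hat t_jE_{1i}
+\hat t_i\hat t_jE_{11}-y_iy_j/w .
\end{equation}
In particular, $\Theta_{ii}=1+O(\eta)$. Put
$b_i=\hat t_i-y_i/w=t_i(1+O(\eta))$, and define $K'\in\cE$ by
\[
K'_{ii}=1/\Theta_{ii},\qquad K'_{1i}=b_i/\Theta_{ii},\qquad
K'_{11}=1/w+\sum_{i\ge2}b_i^2/\Theta_{ii}.
\]
This is the precision matrix of a star with hub variance $w$, regression
coefficients $-b_i$ and residual variances $\Theta_{ii}$. Thus $K'\in\Spp$, and
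$(K')^{-1}=S+E$ on $\Supp$. For distinct $i,j\ge2$ we have
$((K')^{-1}-S)_{ij}=-\Theta_{ij}$.

Since $1/\Sigma_{11}+\sum_it_i^2=1$, we have $K'_f=R^\ast_f(1+O(\eta))$, with a
constant that does not depend on $\zeta$. Taking $\zeta=C\eta$, Brouwer's theorem
gives a fixed point $\hat K$. It has the correct signs and solves \eqref{eq:wit}.
At this point, \eqref{eq:Theta} gives, for distinct $i,j\ge2$,
\[
\Theta_{ij}=\Omega_{ij}+\sign(t_it_j)\,\lambda\rho\bigl(2-(p-1)\rho^2\bigr)
+O(\eta\lambda\rho).
\]
As noted in \cite[Example~2]{Bogdan},
$\rho(2-(p-1)\rho^2)\le4/(3\sqrt3)<0.8$ for $p\ge3$.

After rescaling by $\hat D$, the matrix $Q=\hat R$ therefore satisfies
$Q^{-1}-S=\lambda Z_Q+G$. Here $G$ vanishes on $\Supp$,
$\|G\|_\infty\le0.9\lambda$ and $\|G\|\le C(\eta+p\lambda\rho)\le C\eta$. Also
$\|Q\|<2$ and $\lambda\|\Pi_Q\|=\lambda\sqrt{p-1}\le\eta$. For $q=0$,
Lemma~\ref{lem:key} needs no lower bound on $D$ or on the eigenvalues of $Q$. With
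\eqref{eq:value}, it gives $F(K)-F(Q)\ge B(K,Q)/2$ for every $K\in\Spp$. \qed

\subsection{Proof of Theorem \ref{thm:threshold}}

We record two consequences of Lemma~\ref{lem:kkt}. Let $K$ be a stationary point
of \eqref{eq:P} with the sign pattern of $K^\ast$. On a connected component $V$,
we have $\tr(S_{VV}K_{VV})=(1-\alpha)|V|$ and $D_i^2\ge(1-\alpha)/S_{ii}$. So if
$|V|\le3$ and the eigenvalues of $S_{VV}$ lie in $[1/4,4]$, then
\begin{equation}\label{eq:comp}
c(1-\alpha)\le D_i^2\le C(1-\alpha)\qquad(i\in V).
\end{equation}
If moreover $V=\{u,v\}$, then $K_{uv}$ and $(K^{-1})_{uv}$ have opposite signs.
Hence \eqref{eq:kkt} gives
\begin{equation}\label{eq:edge}
\lambda\le D_uD_v|S_{uv}|\le C(1-\alpha)|S_{uv}| .
\end{equation}

(i) Let $P$ be the orthogonal projection onto $\ker S$. Its rank is at least
$p-n$. For $t>0$,
\[
F(I+tP)\le-\bigl(p-n-p\max\{\alpha,0\}\bigr)\log(1+t)+\tr\,S+\lambda p^2,
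\]
and the right side tends to $-\infty$ as $t\to\infty$.

(ii) The assumption forces $\rho<1/C_0$, so $\rho$ is small. With the stated
probability, $|N_{ij}|\le\rho$ for all $i,j\le5$. Suppose that $K$ is a global
minimizer with the correct signs. By (i), $\alpha\ge1-n/p\ge C_0\rho$. By
\eqref{eq:comp} and \eqref{eq:edge}, $\lambda/(D_iD_j)\le C\rho$ for $i,j\le3$.
Thus \eqref{eq:kkt} shows that $W=K^{-1}$ satisfies
\[
W_{ij}=\Sigma_{ij}+O(\rho)\quad(1\le i<j\le3),\qquad
W_{22}\ge\Sigma_{22}+c\alpha-C\rho .
\]
Since $K_{13}=0$, we have $W_{13}W_{22}=W_{12}W_{23}$. The same identity holds for
$\Sigma$, and $\Sigma_{13}$ is a nonzero absolute constant. Hence
$W_{22}=\Sigma_{22}+O(\rho)$, and so $\alpha\le C\rho$. For $C_0>C$ this is a
contradiction. \qed

\subsection{Proof of Theorem \ref{thm:book}}

Constants here are absolute and do not depend on $a$, which is chosen small. Put
$t=a/\sqrt m$. Since $\|R^\ast-I\|\le\sqrt2a+\rho$, condition \eqref{eq:spec}
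holds with $\kappa=2$.

The matrix $Y^\ast$ vanishes between components and equals $Z^\ast$ on $\Supp$.
For distinct $k,l\in\{5,\dots,m+4\}$, the identity
$(R^\ast Y^\ast R^\ast)_{kl}=U^\ast_{kl}=0$ reads
\[
Y^\ast_{kl}=-4t-2t^2(1-mt-\rho).
\]
Hence $\IRR\le5t$. Also $Y^\ast_{kk}=-2t$. Expanding
$(R^\ast Y^\ast R^\ast)_{12}$ gives
\begin{equation}\label{eq:U12}
U^\ast_{12}=1-\rho^2+2mt+t^2\sum_{k,l=5}^{m+4}Y^\ast_{kl}
\ge mt(2-5a^2)\ge a\sqrt m .
\end{equation}

Let $K$ be a stationary point with the correct signs, for some $\lambda$. The
events used below do not depend on $\lambda$ and have probability tending to one.
As $n\ge p$, we may assume $\|N\|_\infty\le1/10$. Then $D_i^2\ge1/S_{ii}\ge1/3$.

Fix an isolated vertex $i$. For every other isolated vertex $j$,
equation~\eqref{eq:kkt} gives $\lambda\ge|S_{ij}|/\sqrt{S_{ii}S_{jj}}$. The $m-1$
variables $S_{ij}\sqrt{n/S_{ii}}$ are independent and standard normal, and
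$S_{jj}\le1.1$. Therefore
\begin{equation}\label{eq:low}
\lambda\ge\sqrt{(\log m)/n}.
\end{equation}
By \eqref{eq:edge} for the component $\{3,4\}$,
$\lambda\le C\rho+O_{\mathbb P}(n^{-1/2})$. Together with \eqref{eq:low}, this
gives $\lambda\le C\rho$, and hence $\lambda\sqrt m\le Ca^2$. Since $s\asymp m$,
we also have $\|\cP N\|_F=O_{\mathbb P}(\sqrt{m/n})=o(\lambda\sqrt m)$.

Positive definiteness of $R$ gives $r_1(R),r_2(R)\le1+\sqrt m$. All other
$r_i(R)$ are at most $2$. So $A=\cP(K^{-1}-\Sigma)=\cP N+\lambda Z(K)$ satisfies
$\|A\|_F\le C\lambda\sqrt m\le Ca^2$. Put $\Delta=K-R^\ast$ and $B=B(K,R^\ast)$.
By \eqref{eq:fenchel},
\[
B\le\ip{K^{-1}-\Sigma}{-\Delta}=-\ip A\Delta\le4\|A\|_F(B+\sqrt B).
\]
Thus $\sqrt B\le8\|A\|_F$. Applying \eqref{eq:fenchel} to $\Delta/\|\Delta\|_F$
gives $\|\Delta\|_F\le C\lambda\sqrt m\le Ca^2$. Now \eqref{eq:fix},
\eqref{eq:QF} and \eqref{eq:U12} yield
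\[
0<K_{12}\le\rho-a\lambda\sqrt m+C\lambda^2m+o(\lambda\sqrt m)
\le\rho-\tfrac12a\lambda\sqrt m .
\]
With \eqref{eq:low}, this implies $n>\frac14a^2m\rho^{-2}\log m$, contrary to the
assumption. \qed

\end{document}
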